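\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dV}{|\mathrm{dV}_h|}
\newcommand{\diag}{\mathrm{diag}}

\title{Moments of the zeros of random sections over real Riemann surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ancona found a two-term expansion for every moment of the real zeros of a random real section of $\cL^d$, where $\cL$ is a positive line bundle over a real Riemann surface. We give a short proof of this theorem, of its consequences for central moments and deviations, and of its complex analogue. In the real case the error terms are slightly improved. The Kac--Rice formula is used only at configurations with at most one pair of close points. All other configurations are discarded by Jensen's formula and H\"older's inequality.
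\end{abstract}

\tableofcontents

\section{Introduction}

Draw a real polynomial of degree $d$ at random and count its real roots.
\begin{center}\emph{How far from its mean is this count likely to fall?}\end{center}
The mean depends on the model. It grows like $\frac2\pi\log d$ for independent standard Gaussian coefficients (Kac \cite{Kac}). It equals $\sqrt d$ when the coefficient of $X^j$ has variance $\binom dj$ (Kostlan \cite{Kos}, Shub and Smale \cite{SS}).

The second model has a geometric generalization. Take a compact real Riemann surface $\Sigma$ with non-empty real locus $\R\Sigma$, and a real Hermitian holomorphic line bundle $(\cL,h)$ with positive curvature form $\omega$. These data give a length measure $\dV$ on $\R\Sigma$ and a Gaussian measure $\mu$ on the space $\R H^0(\Sigma;\cL^d)$ of real sections, see Section \ref{sec:frame}. Write $Z_s$ for the set of real zeros of $s$. Gayet and Welschinger \cite{GW} showed that $\E[\#Z_s]\sim\sqrt{d/\pi}\,\Vol_h(\R\Sigma)$, and Ancona \cite{Anc} bounded the deviations from this mean. We reprove his results in the following form.

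Throughout, $d$ is large and all sets and functions are Borel. Unless otherwise stated, implied constants depend only on $(\Sigma,\cL,h)$ and $k$.

\begin{thm}\label{dev}
For every $A\subset\R\Sigma$ and every positive sequence $c(d)$,
\[
\mu\Big\{\big|\#(Z_s\cap A)-\E[\#(Z_s\cap A)]\big|>c(d)\sqrt d\Big\}=
\begin{cases}
O\big(c(d)^{-k}d^{-1/2}\big)&\text{if }k=2,3,\\
O\big(c(d)^{-k}d^{-1}\log^2d\big)&\text{if }k\ge4.
\end{cases}
\]
\end{thm}

This gives both bounds of \cite[Theorem 1.1]{Anc} for every exponent $k$ for which they are true, see Remark \ref{range}.

\paragraph*{Higher moments}
Put $\nu_s=\sum_{x\in Z_s}\delta_x$, and let $\nu_s^k$ be the product measure on $\R\Sigma^k$. For $a<b$, let $j_{ab}:\R\Sigma^{k-1}\to\R\Sigma^k$ be the map that inserts a copy of $x_a$ in position $b$. Let $\omega_f(\epsilon)$ be the supremum of $|f(x)-f(y)|$ over points at distance at most $\epsilon$. The main theorem is the following.

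\begin{thm}\label{main}
There is a universal constant $M\ge(\sqrt\pi-\sqrt2)/\pi>0$ such that, for all $k\ge1$ and all bounded $f:\R\Sigma^k\to\R$,
\begin{multline*}
\frac{\E[\nu_s^k](f)}{\sqrt d^{\,k}}=\frac1{\sqrt\pi^{\,k}}\int_{\R\Sigma^k}f\,\dV^k
+\frac{M}{\sqrt\pi^{\,k-2}\sqrt d}\sum_{a<b}\int_{\R\Sigma^{k-1}}j_{ab}^*f\,\dV^{k-1}\\
+O\Big(\|f\|_\infty\frac{\log^2d}{d}+\frac1{\sqrt d}\,\omega_f\Big(\frac{\log d}{\sqrt d}\Big)\Big).
\end{multline*}
\end{thm}

Both parts of \cite[Theorem 1.4]{Anc} follow. To compare the error terms, normalize $\|f\|_\infty=1$. Since $\omega_f\le2$, the first term alone is accurate to $O(1/\sqrt d)$, where \cite{Anc} has $O(\log d/\sqrt d)$. For every $\alpha\in(0,1)$, our remainder is also dominated by the one obtained there for continuous $f$, namely $O\big(d^{-(1+\alpha)/2}+d^{-1/2}\omega_f(d^{-\alpha/2})\big)$. The choice $f=1$ gives the expansion of $\E[\#Z_s^k]$ in \cite[Theorem 1.3]{Anc}.

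The case $k=2$ is due to Letendre and Puchol \cite{LP}. It is an input in \cite{Anc}, and we do not assume it.

\begin{thm}\label{central}
For all $k\ge3$ and all bounded $f:\R\Sigma\to\R$,
\[
\E\big[(\nu_s(f)-\E[\nu_s(f)])^k\big]=O\big(\|f\|_\infty^k\sqrt d^{\,k-2}\log^2d\big).
\]
\end{thm}

This contains \cite[Theorem 1.5]{Anc}, with no continuity assumption. The sharp order $d^{k/4}$ of the even central moments, which we do not reprove, was found later by Ancona and Letendre \cite{AL} using the density estimates of \cite{Anc}. Cumulant asymptotics for general Gaussian processes and fields are due to Gass \cite{Gass2} and to Ancona, Gass, Letendre and Stecconi \cite{AGLS}. All these works rest on resolving the singularity of the Kac--Rice density at clusters of any number of points. That is the step we remove from the proof of Theorem \ref{main}.

\paragraph*{Case of random polynomials}
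Kostlan--Shub--Smale polynomials correspond to $\mathcal O(1)\to\C P^1$ with the Fubini--Study metric, for which $\Vol_h(\R P^1)=\sqrt\pi$. For them Theorem \ref{main} gives
\[
\E[\#Z_p^k]=\sqrt d^{\,k}+\binom k2M\sqrt\pi\,\sqrt d^{\,k-1}+O\big(\sqrt d^{\,k-2}\log^2d\big).
\]
The variance in this model was obtained by Dalmao \cite{Dal}. In \cite{Dal,LP} the positivity of $M$ comes from a Wiener chaos expansion. Here it comes down to $\pi>2$.

\paragraph*{Complex case}
For a complex Gaussian section $s\in H^0(\Sigma;\cL^d)$, let $C_s$ be the counting measure of its zeros. A shorter version of the argument gives \cite[Theorem 1.8]{Anc}.

\begin{thm}\label{complex}
Let $(\cL,h)$ be a positive line bundle over a compact Riemann surface $\Sigma$. For all $k\ge1$ and all bounded $f:\Sigma^k\to\R$,
\[
d^{-k}\,\E[C_s^k](f)=\int_{\Sigma^k}f\,\omega^{\otimes k}+O(\|f\|_\infty/d).
\]
\end{thm}

\paragraph*{Idea of the proof}
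As in \cite{Anc}, we call two points close when their distance is at most a suitable multiple of $\log d/\sqrt d$, and we sort configurations by their number of close pairs.
\begin{enumerate}
\item On the configurations with two or more close pairs, only the \emph{mass} of $\E[\nu_s^k]$ matters, so no pointwise bound on its density is needed. This set is covered by $O(\sqrt d^{\,k-2}\log^2d)$ boxes of side $1/\sqrt d$. Each box has bounded mass, by Jensen's formula and H\"older's inequality. Counting zeros by Jensen's formula is classical for random polynomials, see for example \cite{NV}.
\item On the other configurations, the covariance of the values and derivatives of $s$ agrees with a model covariance up to a factor $1+O(1/d)$, as a quadratic form. Such a comparison passes at once to Kac--Rice densities. We take this observation from Nazarov and Sodin \cite[Section 2]{NS}. Only two points can collide, and they are handled by one explicit $4\times4$ change of basis. This is the simplest case of the divided differences used in \cite{Cuz75,Anc,Gass2}; compare also \cite{Gass1}.
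\end{enumerate}
Theorems \ref{central} and \ref{dev} then follow as in \cite{Anc}, from the binomial formula and Markov's inequality. Apart from textbook facts, we quote only the Bergman kernel estimates and the Kac--Rice formula.

\paragraph*{Organization of the paper}
Section \ref{sec:tools} fixes the setting and recalls the kernel estimates. Section \ref{sec:dens} introduces the density function and the constant $M$. Section \ref{sec:proof} proves Theorems \ref{dev}--\ref{central} from two propositions, which are established in Section \ref{sec:local}. Section \ref{sec:complex} treats complex zeros.

\section{Definitions and main tools}\label{sec:tools}

\subsection{Framework}\label{sec:frame}

The real structures are compatible anti-holomorphic involutions $c_\Sigma$ and $c_\cL$, the latter antilinear and norm-preserving on fibres. A section is real if $s\circ c_\Sigma=c_\cL\circ s$. The curvature form is $\omega=-\frac i{2\pi}\partial\bar\partial\log h(e,e)$ for any local holomorphic frame $e$. The metric $\omega(\cdot,i\cdot)$ defines a distance $\mathbf d_h$ on $\Sigma$ and the measure $\dV$ on $\R\Sigma$.

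Let $(s_j)$ be an orthonormal basis of $\R H^0(\Sigma;\cL^d)$ for the product $\int_\Sigma h^d(\cdot,\cdot)\,\omega$. It is also an orthonormal basis of $H^0(\Sigma;\cL^d)$ over $\C$. The measure $\mu$ is the law of
\[
s=d^{-1/2}\sum_ja_js_j,\qquad a_j\text{ independent standard real Gaussians}.
\]
This differs from the random section of \cite{Anc} by a constant factor, which does not affect the zeros.

From now on we multiply all lengths by
\[
\lambda=\sqrt{\pi d}.
\]
We write $|x-y|=\lambda\,\mathbf d_h(x,y)$ for the scaled distance and $dx=\lambda\dV$ for the scaled length on $\R\Sigma$. Derivatives are measured in the scaled metric.

Since $c_\Sigma$ is an isometry, $\R\Sigma$ is a finite disjoint union of simple closed geodesics. If two real points are closer than the injectivity radius, the shortest path between them is unique, hence fixed by $c_\Sigma$, hence an arc of $\R\Sigma$. Along such an arc a real unit frame of $\cL^d$ is parallel, because the Chern connection preserves the metric and the real structure. In this frame $s$ becomes a real Gaussian function $\xi$ of scaled arclength, and the derivatives of $\xi$ are the covariant derivatives of $s$.

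\subsection{Bergman kernel}

The covariance of $s$ is the normalized Bergman kernel $K_d(x,y)=d^{-1}\sum_js_j(x)\otimes s_j(y)^*$. We state two standard estimates in scaled units. The first is \cite[Theorem 1]{MM15}. The second is the expansion of Dai, Liu and Ma \cite{DLM}, restricted to a geodesic through the origin. See \cite[Theorem 4.2.1 and Remark 4.1.26]{MM07} or \cite[Theorem 3.5]{Let}.

\begin{thm}\label{berg}
There is $\beta\in(0,1]$ such that the following hold for $0\le a,b\le3$.
\begin{enumerate}
\item[(i)] For all $x,y\in\Sigma$, $\ \|\nabla_x^a\nabla_y^bK_d(x,y)\|=O(e^{-\beta|x-y|})$.
\item[(ii)] Let $\gamma$ be a geodesic parametrized by scaled arclength, and trivialize $\cL^d$ along $\gamma$ by a parallel unit frame. Let $\kappa(u)$ be the density at $\gamma(u)$ of the area form in normal coordinates centred at $\gamma(0)$. For some fixed $N$, uniformly in $\gamma$ and in $|u|,|v|\le\beta\lambda$,
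\[
\partial_u^a\partial_v^b\Big(K_d(\gamma(u),\gamma(v))-\frac{e^{-(u-v)^2/2}}{\sqrt{\kappa(u)\kappa(v)}}\Big)
=O\Big(\frac{1+(1+|u|+|v|)^Ne^{-\beta|u-v|}}d\Big).
\]
\end{enumerate}
\end{thm}

In unscaled normal coordinates $Z$, the area density is smooth and equal to $1+O(|Z|^2)$. So $\kappa(v)^{-1/2}-1$ and its derivatives are $O((1+v^2)/d)$. We may place the origin of $\gamma$ at the first of the two points, and then the exponentials absorb all polynomial factors. Hence, along any geodesic,
\begin{equation}\label{near}
\partial_u^a\partial_v^bK_d(\gamma(u),\gamma(v))=\partial_u^a\partial_v^be^{-(u-v)^2/2}+O(1/d)\qquad\text{if }|u-v|\le\beta\lambda.
\end{equation}
Set $R=1+\beta^{-1}\log d$. By (i),
\begin{equation}\label{far}
\|\nabla_x^a\nabla_y^bK_d(x,y)\|=O(1/d)\qquad\text{if }|x-y|\ge R-1.
\end{equation}

\section{The density function}\label{sec:dens}

\subsection{Kac--Rice formula and comparison of densities}

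For a positive definite $2k\times2k$ matrix $\Lambda$, let $p_\Lambda$ be the centred Gaussian density with covariance $\Lambda$, and put
\[
\Phi(\Lambda)=\int_{\R^k}|v_1\cdots v_k|\;p_\Lambda(0,v_1,\dots,0,v_k)\,dv .
\]
A change of variables shows that $\Phi(c\Lambda)=\Phi(\Lambda)$ for $c>0$. Moreover $\Phi$ is multiplicative over diagonal blocks of even size, and $\Phi(I_{2k})=\pi^{-k}$.

For $x\in\R\Sigma^k$, let $\Lambda(x)$ be the covariance matrix of $(\xi(x_1),\xi'(x_1),\dots,\xi(x_k),\xi'(x_k))$, for any choice of frames and orientations near the $x_i$.

\begin{thm}[Kac--Rice formula]\label{KR}
On the open set where $\Lambda(x)$ is invertible, the measure $\E[\nu_s^k]$ has density $\Phi(\Lambda(x))$ with respect to $dx_1\cdots dx_k$.
\end{thm}

This is \cite[Theorem 6.2 and Proposition 6.5]{AW}, applied locally to the smooth Gaussian map $x\mapsto(\xi(x_1),\dots,\xi(x_k))$, whose Jacobian is $\prod_i\xi'(x_i)$.

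\begin{lem}[after \cite{NS}]\label{comp}
Let $\Lambda_0$ be positive definite and $0\le\epsilon\le\frac12$. If $(1-\epsilon)\Lambda_0\le\Lambda\le(1+\epsilon)\Lambda_0$ as quadratic forms, then $\Phi(\Lambda)=(1+O(\epsilon))\,\Phi(\Lambda_0)$.
\end{lem}

\begin{proof}
On positive definite matrices the determinant is increasing and the inverse is decreasing. Therefore, pointwise,
\[
\Big(\frac{1-\epsilon}{1+\epsilon}\Big)^kp_{(1-\epsilon)\Lambda_0}\le p_\Lambda\le\Big(\frac{1+\epsilon}{1-\epsilon}\Big)^kp_{(1+\epsilon)\Lambda_0}.
\]
Integrate, and use $\Phi((1\pm\epsilon)\Lambda_0)=\Phi(\Lambda_0)$.
\end{proof}

\subsection{The local model and the constant $M$}

The Bargmann--Fock process $\eta(t)=e^{-t^2/2}\sum_{n\ge0}a_nt^n/\sqrt{n!}$, with independent standard Gaussians $a_n$, has covariance $e^{-(u-v)^2/2}$. Any finite family of distinct variables $\eta^{(a)}(t)$ is non-degenerate. Indeed, by Hermite interpolation, no non-trivial combination of the corresponding functionals annihilates all the functions $t^ne^{-t^2/2}$.

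For $t>0$, let $\Lambda_t$ be the covariance of $(\eta(0),\eta'(0),\eta(t),\eta'(t))$. Define an even function $g$ and the constant $M$ by
\[
g(t)=\Phi(\Lambda_{|t|})-\frac1{\pi^2}\quad(t\neq0),\qquad M=\sqrt\pi\Big(\frac1\pi+\int_\R g(t)\,dt\Big).
\]
The lower bound in the next lemma is in the spirit of Cuzick \cite{Cuz76}.

\begin{lem}\label{model}
We have $g(t)=O(e^{-|t|})$ uniformly in $t\ne0$, and $M\ge(\sqrt\pi-\sqrt2)/\pi$.
\end{lem}

\begin{proof}
Let $t>0$. The density of $(\eta(0),\eta(t))$ at the origin is $1/(2\pi\sqrt{1-e^{-t^2}})$. Given $\eta(0)=\eta(t)=0$, the variables $\eta'(0)$ and $\eta'(t)$ are centred Gaussians with common variance
\[
V=1-\frac{t^2}{e^{t^2}-1}.
\]
If $\theta$ is their correlation, the mean of their absolute product is $\frac2\pi V(\sqrt{1-\theta^2}+\theta\arcsin\theta)$. The bracket increases from $1$ to $\pi/2$ as $|\theta|$ goes from $0$ to $1$. Hence
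\[
\frac V{\pi^2}\le\Phi(\Lambda_t)\le\frac V{2\pi\sqrt{1-e^{-t^2}}}.
\]
As $V=O(\min(t^2,1))$, the function $g$ is bounded. For large $t$ we have $\Lambda_t=I_4+O(e^{-t})$, so $g(t)=O(e^{-t})$ by Lemma \ref{comp}.

Finally, $e^{t^2}-1=2e^{t^2/2}\sinh(t^2/2)\ge t^2e^{t^2/2}$, so $V\ge1-e^{-t^2/2}$. Thus $g(t)\ge-\pi^{-2}e^{-t^2/2}$ and $\int g\ge-\pi^{-2}\sqrt{2\pi}$, which is the stated bound on $M$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Expansion of the moment measure}

A pair of distinct indices $\{a,b\}$ is \emph{close} for $x\in\R\Sigma^k$ if $|x_a-x_b|\le R$. The next two propositions are proved in Section \ref{sec:local}.

\begin{prop}\label{jensen}
Let $N_D$ be the number of zeros of $s$ in a disc $D\subset\Sigma$ of scaled radius $1$. Then $\E[N_D^k]=O(1)$, uniformly in $D$.
\end{prop}

\begin{prop}\label{pair}
If $x\in\R\Sigma^k$ has distinct coordinates and at most one close pair, then $\Lambda(x)$ is invertible and, uniformly in $x$,
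\[
\Phi(\Lambda(x))=\big(1+O(1/d)\big)\times
\begin{cases}
\pi^{-k}&\text{if no pair is close},\\
\pi^{-k}+\pi^{2-k}g(|x_a-x_b|)&\text{if $\{a,b\}$ is close}.
\end{cases}
\]
\end{prop}

Let $\sigma=dx/\pi=\sqrt{d/\pi}\,\dV$, and define a signed measure $\Gamma$ on $\R\Sigma^2$ by
\[
\Gamma(f)=\int_{\R\Sigma}\Big(\frac1\pi f(x,x)+\int_{-R}^Rf(x,x+t)\,g(t)\,dt\Big)dx .
\]
Here $x+t$ is the point at signed scaled arclength $t$ from $x$, for a fixed orientation of $\R\Sigma$. Let $\Gamma_{ab}$ be the product measure on $\R\Sigma^k$ given by $\Gamma$ in $(x_a,x_b)$ and by $\sigma$ in each other variable.

\begin{prop}\label{TV}
Put $\tau_k=\sigma^k+\sum_{a<b}\Gamma_{ab}$. For all $k\ge1$ and all bounded $f$,
\[
\E[\nu_s^k](f)=\tau_k(f)+O\big(\|f\|_\infty\lambda^{k-2}R^2\big).
\]
\end{prop}

\begin{proof}
Cut $\R\Sigma$ into $O(\lambda)$ arcs of scaled length between $\frac12$ and $1$. A \emph{box} is a product $I_1\times\dots\times I_k$ of such arcs, not necessarily distinct. By H\"older's inequality and Proposition \ref{jensen},
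\begin{equation}\label{box}
\E[\nu_s^k](I_1\times\dots\times I_k)\le\prod_{i=1}^k\E\big[\nu_s(I_i)^k\big]^{1/k}=O(1).
\end{equation}
Since $g$ is bounded, $|\tau_k|$ also gives mass $O(1)$ to each box.

Let $B$ be the set of configurations with at least two close pairs. Two distinct pairs are the edges of a forest on $\{1,\dots,k\}$ with $k-2$ components. For a box containing a configuration where both pairs are close, there are $O(\lambda)$ choices of arc for one vertex in each component, and then $O(R)$ choices for each of the two remaining vertices. So $O(\lambda^{k-2}R^2)$ boxes meet $B$, and $B$ has mass $O(\lambda^{k-2}R^2)$ for both $\E[\nu_s^k]$ and $|\tau_k|$.

Outside $B$, we claim that $\E[\nu_s^k]=(1+O(1/d))\,\tau_k$ as measures. Note that $\Gamma_{ab}$ vanishes where $\{a,b\}$ is not close. We apply Theorem \ref{KR} and Proposition \ref{pair} in three cases.
\begin{itemize}
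\item Where no pair is close, $\tau_k$ has density $\pi^{-k}$, and the claim holds.
\item Where only $\{a,b\}$ is close and $x_a\ne x_b$, it has density $\pi^{-k}+\pi^{2-k}g(|x_a-x_b|)$, and the claim holds again.
\item The set where only $\{a,b\}$ is close and $x_a=x_b$ is identified by $j_{ab}$ with the set of $(k-1)$-tuples having no close pair. The two measures become $\E[\nu_s^{k-1}]$ and $\sigma^{k-1}$, so the first case applies with $k-1$ in place of $k$.
\end{itemize}
As $|\tau_k|$ has total mass $O(\lambda^k)$, the error outside $B$ is $O(\|f\|_\infty\lambda^k/d)=O(\|f\|_\infty\lambda^{k-2})$.
\end{proof}

\subsection{Proof of Theorems \ref{dev}, \ref{main} and \ref{central}}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
In $\Gamma_{ab}(f)$, replace the argument $x_b=x_a+t$ by $x_a$. An arc of scaled length at most $R$ splits into $O(1)$ arcs of unscaled length at most $\log d/\sqrt d$, so $f$ changes by $O(\omega_f(\log d/\sqrt d))$. By Lemma \ref{model}, $g$ is integrable and $\int_{|t|>R}|g|=O(1/d)$. Therefore
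\[
\Gamma_{ab}(f)=\frac{\lambda^{k-1}}{\pi^{k-2}}\bigg(\frac M{\sqrt\pi}\int_{\R\Sigma^{k-1}}j_{ab}^*f\,\dV^{k-1}
+O\Big(\omega_f\Big(\frac{\log d}{\sqrt d}\Big)+\frac{\|f\|_\infty}d\Big)\bigg).
\]
Insert this in Proposition \ref{TV}, recall that $\lambda=\sqrt{\pi d}$, and divide by $\sqrt d^{\,k}$. The bound on $M$ is in Lemma \ref{model}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{central}}]
We may assume $\|f\|_\infty\le1$. Put $Y=\nu_s(f)$, $m=\E[Y]$ and $G=\Gamma(f\otimes f)$. Both $\sigma(f)$ and $G$ are $O(\lambda)$, and Proposition \ref{TV} for $k=1$ gives $m=\sigma(f)+O(R^2/\lambda)$. Apply the same proposition to $f^{\otimes l}$, and then replace $\sigma(f)$ by $m$:
\[
\E[Y^l]=m^l+\binom l2Gm^{l-2}+O(\lambda^{l-2}R^2),\qquad 0\le l\le k,
\]
where the middle term is absent for $l<2$. The binomial formula now gives, for $k\ge2$,
\begin{equation}\label{binom}
\E[(Y-m)^k]=m^k\sum_{l=0}^k(-1)^{k-l}\binom kl+Gm^{k-2}\sum_{l=2}^k(-1)^{k-l}\binom kl\binom l2+O(\lambda^{k-2}R^2).
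\end{equation}
The two sums equal $(1-1)^k$ and $\binom k2(1-1)^{k-2}$. Both vanish for $k\ge3$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{dev}}]
Take $f=\mathbf 1_A$ above. For even $k\ge4$, Theorem \ref{central} gives $\E|Y-m|^k=O(\lambda^{k-2}R^2)$. The Cauchy--Schwarz inequality between the orders $k-1$ and $k+1$ extends this to odd $k\ge5$. For $k=2$, \eqref{binom} gives $\E|Y-m|^2=G+O(R^2)=O(\lambda)$. By Cauchy--Schwarz again, $\E|Y-m|^3=O(\lambda^{3/2}R)=O(\lambda^2)$. Markov's inequality finishes the proof.
\end{proof}

\begin{rem}\label{range}
The bounds of \cite[Theorem 1.1]{Anc} are $O(c(d)^{-k}d^{-(1+\alpha)/2})$ for $A=\R\Sigma$ and all $\alpha\in(0,1)$, and $O(c(d)^{-k}d^{-1/2}\log d)$ for general $A$. They are stated there for all $k$. Theorem \ref{dev} gives the first for $k\ge4$ and the second for $k\ge2$. If $c(d)$ is bounded away from $0$, the case $k=4$ gives both for all smaller $k$ as well.

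For arbitrary $c(d)$, the remaining exponents have to be excluded. Indeed, let $W=(\#Z_s-\E[\#Z_s])^2$. By \eqref{binom}, $\E[W]\sim M\Vol_h(\R\Sigma)\sqrt d$ and $\E[W^2]=O(d\log^2d)$. By the Paley--Zygmund inequality, $\mu\{W>\E[W]/2\}$ is at least a constant times $\log^{-2}d$. This event corresponds to $c(d)\asymp d^{-1/4}$. The first bound with $k\le3$ and $\alpha>\frac12$, or the second with $k\le1$, would make its measure decay like a power of $d$.
\end{rem}

\section{Proof of Propositions \ref{jensen} and \ref{pair}}\label{sec:local}

\subsection{Zeros in a small disc}

\begin{proof}[\textbf{Proof of Proposition \ref{jensen}}]
Let $x$ be the centre of $D$. Near $x$, choose a holomorphic coordinate $z$ and a holomorphic frame $e$ of $\cL$ with
\[
|z|\le C\,\mathbf d_h(x,\cdot),\qquad\big|\log\|e\|_h\big|\le C|z|^2 .
\]
To get them, start from a fixed finite atlas, translate the coordinate, and multiply the frame by the exponential of a complex affine function of $z$ so as to cancel the $1$-jet of $\log\|e\|_h$ at $x$. The constant $C$ and the size of the chart can thus be taken independent of $x$.

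Put $r=C/\lambda$, so that $D\subset\{|z|\le r\}$, and write $s=Fe^{\otimes d}$ with $F$ holomorphic. On $\{|z|\le2r\}$ we have $\log\|e^{\otimes d}\|=O(dr^2)=O(1)$, and $\E\|s\|^2=1+O(1/d)$ by \eqref{near}. So $\E|F(z)|^2$ lies between two positive constants on this set. Let $H$ be whichever of $\mathrm{Re}\,F(z)$ and $\mathrm{Im}\,F(z)$ has the larger variance. It is a centred real Gaussian whose variance also lies between two positive constants, and
\[
\log|H|\le\log|F(z)|\le|F(z)|.
\]
Hence $\log|F(z)|$ is bounded in $L^k(\mu)$, uniformly for $|z|\le2r$. By Jensen's formula, almost surely,
\[
N_D\log2\le\frac1{2\pi}\int_0^{2\pi}\log|F(2re^{i\theta})|\,d\theta-\log|F(0)| .
\]
By Minkowski's inequality, the right-hand side is bounded in $L^k(\mu)$.
\end{proof}

\subsection{Configurations with at most one close pair}

\begin{proof}[\textbf{Proof of Proposition \ref{pair}}]
If no pair is close, then $\Lambda(x)=I_{2k}+O(1/d)$ by \eqref{near} and \eqref{far}, and Lemma \ref{comp} applies.

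Otherwise, relabel so that the close pair is $\{1,2\}$, and put $t=|x_1-x_2|\in(0,R]$. Identify the arc from $x_1$ to $x_2$ with $[0,t]$, and use a single real unit frame along it. The matrix $\Lambda_0=\diag(\Lambda_t,I_{2k-4})$ satisfies $\Phi(\Lambda_0)=\pi^{-k}+\pi^{2-k}g(t)$. By Lemma \ref{comp}, it is enough to prove
\begin{equation}\label{goal}
(1-\epsilon)\Lambda_0\le\Lambda(x)\le(1+\epsilon)\Lambda_0\qquad\text{with }\epsilon=O(1/d).
\end{equation}
These inequalities can be checked in any basis. We choose one in which $\Lambda_0$ does not degenerate as $t\to0$. For a smooth function $F$, put
\[
J_tF=\begin{cases}
\big(F(0),\,F'(0),\,F(t),\,F'(t)\big)&\text{if }t>1,\\[3pt]
\big(F(0),\,F'(0),\,\int_0^1F''(tu)\,du,\,\int_0^1u(1-u)F'''(tu)\,du\big)&\text{if }0\le t\le1.
\end{cases}
\]
For $0<t\le1$, integration by parts shows that the two integrals equal
\[
\frac{F'(t)-F'(0)}t\qquad\text{and}\qquad\frac{F'(t)+F'(0)}{t^2}-2\,\frac{F(t)-F(0)}{t^3}.
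\]
So for every $t>0$, $J_tF$ is the image of $(F(0),F'(0),F(t),F'(t))$ under an invertible matrix $P_t$.

Let $Q_t$ be the covariance of $J_t\eta$. It is positive definite for $t>0$, and also for $t=0$ because $J_0\eta=(\eta(0),\eta'(0),\eta''(0),\eta'''(0)/6)$. It is continuous on $[0,1]$. For $t>1$ it equals $\Lambda_t$, which is continuous and positive definite on $[1,\infty)$ and tends to $I_4$. Hence $Q_t\ge qI_4$ for all $t$, with an absolute constant $q\in(0,1]$.

Put $P=\diag(P_t,I_{2k-4})$. Then
\[
P\Lambda_0P^{\mathsf T}=\diag(Q_t,I_{2k-4})\ge qI_{2k},
\]
while $P\Lambda(x)P^{\mathsf T}$ is the covariance of $(J_t\xi,\xi(x_3),\xi'(x_3),\dots,\xi(x_k),\xi'(x_k))$. Each coordinate of $J_t\xi$ is the integral of some $\xi^{(a)}$, $a\le3$, against a positive measure of mass at most $1$. This measure is carried by points of the arc within distance $1$ of $x_1$ or $x_2$, and such points are at distance at least $R-1$ from $x_3,\dots,x_k$. Integrating \eqref{near} and \eqref{far} against these measures gives
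\[
P\Lambda(x)P^{\mathsf T}=P\Lambda_0P^{\mathsf T}+O(1/d)
\]
entrywise, uniformly in $x$. Together with $P\Lambda_0P^{\mathsf T}\ge qI_{2k}$, this proves \eqref{goal}.
\end{proof}

\section{Complex case}\label{sec:complex}

Now $(s_j)$ is an orthonormal basis of $H^0(\Sigma;\cL^d)$, the $a_j$ are independent standard complex Gaussians, and no real structure is assumed. Theorem \ref{berg}, estimate \eqref{near} and the proof of Proposition \ref{jensen} hold unchanged. The scaled area form is $dS=\pi d\,\omega$, and a disc of scaled radius $r$ has scaled area $O(r^2)$. Here we need the density only at well-separated points, the situation studied in \cite{BSZ}.

\begin{proof}[\textbf{Proof of Theorem \ref{complex}}]
For $x\in\Sigma^k$, choose at each $x_i$ a unit vector of the fibre and a tangent vector $w_i$ of scaled length $1$. Let $\Lambda(x)$ be the Hermitian covariance matrix of $(s(x_i),\nabla_{w_i}s(x_i))_{1\le i\le k}$. By \eqref{near} and Theorem \ref{berg}(i),
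\[
\Lambda(x)=I_{2k}+O(\epsilon(x)),\qquad\epsilon(x)=\frac1d+\sum_{a<b}e^{-\beta|x_a-x_b|}.
\]
Fix $T$, independent of $d$, so large that $\|\Lambda(x)-I_{2k}\|\le\frac12$ on the set $U$ where $|x_a-x_b|>T$ for all $a<b$.

If $s(x_i)=0$, the differential of $s$ at $x_i$ is complex linear, with real Jacobian $|\nabla_{w_i}s(x_i)|^2$. By the Kac--Rice formula \cite[Theorem 6.2]{AW}, the density of $\E[C_s^k]$ on $U$ with respect to $dS^{\otimes k}$ is
\[
\Phi_\C(\Lambda(x))=\int_{\C^k}|v_1\cdots v_k|^2\,p_{\Lambda(x)}(0,v_1,\dots,0,v_k)\,dv,
\]
where $p_\Lambda$ is now the complex Gaussian density. Again $\Phi_\C(c\Lambda)=\Phi_\C(\Lambda)$ and $\Phi_\C(I_{2k})=\pi^{-k}$, and the proof of Lemma \ref{comp} applies with the exponent $2k$ in place of $k$. Thus
\[
\E[C_s^k]=\big(1+O(\epsilon(x))\big)\,d^k\omega^{\otimes k}\qquad\text{on }U.
\]
Since $\int_\Sigma e^{-\beta|y-z|}\,dS(z)=O(1)$ uniformly in $y$, the error has total mass $O(d^{k-1})$.

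To treat the complement of $U$, cover $\Sigma$ by the discs of scaled radius $1$ centred at the points of a maximal $1$-separated set. There are $O(d)$ of them, and each lies within distance $T$ of $O(1)$ others. So $\Sigma^k\setminus U$ is covered by $O(d^{k-1})$ products of such discs. As in \eqref{box}, each product has mass $O(1)$ for $\E[C_s^k]$, and it clearly has mass $O(1)$ for $d^k\omega^{\otimes k}$. The two measures therefore differ by $O(d^{k-1})$ in total variation.
\end{proof}

\end{document}
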